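# The stack of perverse sheaves on a normal crossing, by means of a two-term complex

Claude

*Autonomous unpublished manuscript*

## Introduction

Perverse sheaves, defined by A. Beilinson, J. Bernstein, P. Deligne and O. Gabber in [BBD], are objects of a derived category, yet they glue like ordinary sheaves: they form a stack. Once a stratification is fixed, one can ask for a description by linear algebra of their category, and also of this stack.

For the category there are general methods, due to R. MacPherson and K. Vilonen [MV] and to A. Beilinson [Be]. There are also explicit answers in particular cases. A. Galligo, M. Granger and Ph. Maisonobe [GGM] treat $\mathbb C^n$ stratified by the normal crossing $z_1\cdots z_n=0$, and find representations of a hypercube. M. Kapranov and V. Schechtman [KaS] treat complexified real arrangements.

The stack itself was studied by D. Treumann [T] and by D. Dupont. In her thesis [D1], Dupont assembles the hypercube categories into a stack $\mathfrak C_n$ on $\mathbb C^n$. Her central result (Théorème 0.4, proved in §4.2) is the following.

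**Theorem 0.1.** *The stack $\mathfrak C_n$ is equivalent to the stack $\mathfrak P_{\mathbb C^n}$ of perverse sheaves for the normal crossing stratification.*

Her proof first classifies stacks on a stratified space by gluing data (see also [D2]). It then shows that $\mathfrak P_{\mathbb C^n}$ is constant along the strata and computes its gluing data. Finally it applies the theorem of [GGM] on each stratum and checks that these equivalences are compatible. She applies the result to line arrangements and to smooth toric varieties, which we do not discuss here. The closest later work is that of S. Guminov [Gu], who corrects the toric description. He deduces the local model from the case $n=1$ and a theorem of V. Lyubashenko on products [Ly], and glues over the torus-invariant affine charts by monadic descent.

The aim of this note is a direct proof of Theorem 0.1, over any field. It assumes neither the classification of stacks, nor Lyubashenko's theorem, nor the theorem of [GGM], even for $n=1$. The last of these is reproved on the way. Beyond general sheaf theory, we use only that perverse sheaves form the heart of a t-structure and that they form a stack.

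Section 1 fixes notation. Representations of the hypercube are viewed as modules over a tensor power of one algebra $A$. Section 2 recalls the definition of $\mathfrak C_n$ and computes its sections over products of convex sets.

In Section 3 we write down a two-term complex $P$ of sheaves of right $A$-modules on $\mathbb C$. The equivalence is
$$E\longmapsto (P\boxtimes\cdots\boxtimes P)\otimes_{A\otimes\cdots\otimes A}E .$$
It is an equivalence because each stalk functor is represented, on both sides, by an explicit object, and these objects correspond to each other. It commutes with restriction because the local system which defines the gluing functors of $\mathfrak C_n$ is a subcomplex of $P|_{\mathbb C^*}$. The compatibilities which are the main difficulty in [D1] thus become equalities between maps of complexes.

Several ingredients are borrowed. The algebra $A$ appears in [Gu, §2], where it is credited to A. Bondal and T. Logvinenko. Up to quasi-isomorphism, $P$ is the sum of the two complexes with which M. Kashiwara and P. Schapira define nearby and vanishing cycles [KS, §8.6]. Direct images from universal coverings serve as generators in work of V. Lunts and O. Schnürer [LS]. Testing an adjunction on generators is the usual argument of tilting theory [R].

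## 1. Definitions and notation

This section introduces the quivers, sheaves and open sets that we use. We fix a field $k$. Unadorned tensor products are over $k$, and $J,K,L,M$ denote subsets of $\{1,\dots,n\}$.

### 1.1. Quivers

**Definition 1.1.** An object of $\mathcal C_K$ is a family of finite-dimensional vector spaces $(E_J)_{J\subset K}$ with linear maps
$$u_p:E_J\to E_{J\cup\{p\}},\qquad v_p:E_{J\cup\{p\}}\to E_J\qquad(p\in K\setminus J)$$
such that:

- each $1+v_pu_p$ is invertible;
- $u_pu_q=u_qu_p$, $v_pv_q=v_qv_p$ and $u_pv_q=v_qu_p$ for $p\ne q$.

Morphisms are families of linear maps commuting with the $u_p$ and $v_p$.

Consider the path algebra with vertex idempotents $e,f$ and arrows $u=fue$, $v=evf$. The element $t=1+uv+vu$ is central, and the algebra is free over $k[t]$ on $e,f,u,v$. Let $A$ be obtained by inverting $t$. Thus $A$ is free over $R=k[t,t^{-1}]$ on $e,f,u,v$, and
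$$vu=(t-1)e,\qquad uv=(t-1)f.$$

Put $A_K=\bigotimes_{p\in K}A$. If $1+vu$ is invertible in a representation, so is $1+uv$, with inverse $1-u(1+vu)^{-1}v$. Hence $\mathcal C_K$ is the category of finite-dimensional left $A_K$-modules. The space $E_J$ is the image of $\prod_{p\in J}f_p\prod_{p\in K\setminus J}e_p$.

Let $k_e$ and $k_f$ be the one-dimensional $A$-modules on which $e$, respectively $f$, acts as the identity. Since $Af=Rf\oplus Rv$ and $Ae=Ru\oplus Re$, we have an exact sequence
$$0\longrightarrow Af\xrightarrow{\ \cdot u\ }Ae\longrightarrow k_e\longrightarrow0. \tag{1}$$

### 1.2. Perverse sheaves

The strata of $\mathbb C^n$ are the sets $S_K=\{z : z_p=0\iff p\in K\}$, with inclusions $i_K$. For $U\subset\mathbb C^n$ open, let $D^+_S(U)\subset D^+(k_U)$ be the full subcategory of complexes whose cohomology sheaves are locally constant on each $U\cap S_K$. Their rank may be infinite.

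As in [D1], a bounded $\mathcal F\in D^+_S(U)$ with finite-dimensional stalk cohomology is *perverse* if, for every $K$,
$$\mathcal H^m(i_K^{-1}\mathcal F)=0\quad(m>|K|),\qquad \mathcal H^m(i_K^{!}\mathcal F)=0\quad(m<|K|).$$
By [BBD, §2.1], these two conditions define a t-structure on such complexes, and the hearts $\mathcal Perv_U$ form a stack $\mathfrak P_{\mathbb C^n}$.

If $G$ is a sheaf or a complex on an open subset of $\mathbb C$, we write $G^{(p)}$ for its inverse image by the $p$-th coordinate. An action of $A$ on $G$ becomes an action of the $p$-th factor of $A_K$ on $G^{(p)}$. Tensor factors are always understood to be ordered by increasing $p$.

### 1.3. Stacks and boxes

A *box* is a product $U=U_1\times\dots\times U_n$ of nonempty convex open subsets of $\mathbb C$. Its *type* is $K=\{p:0\in U_p\}$. The following facts are checked coordinate by coordinate.

- The set $U\cap S_L$ is nonempty exactly when $L\subset K$. It is then connected, and it is convex if $L=K$.
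- If $V\subset U$ is a box of the same type, then $V\cap S_L\to U\cap S_L$ is a homotopy equivalence.
- Each point of $S_K$ has a basis of neighbourhoods which are boxes of type $K$.

By a prestack we mean a contravariant pseudofunctor with values in categories.

**Lemma 1.2.** *Two stacks on $\mathbb C^n$ whose restrictions to the ordered set of boxes are equivalent prestacks are equivalent.*

*Proof.* Let $\mathfrak S$ be a stack and $\Omega$ an open set. A nonempty intersection of two boxes is a box. So a descent datum for the covering of $\Omega$ by all its boxes amounts to an object of $2\varprojlim_{U\subset\Omega}\mathfrak S(U)$, where $U$ runs over boxes. The functor from $\mathfrak S(\Omega)$ to this 2-limit is therefore an equivalence, and it commutes with shrinking $\Omega$. ∎

## 2. The stack of quivers on $\mathbb C^n$

We first write out the 2-limit by which $\mathfrak C_n$ is defined in [D1, §§3.1, 3.2, 4.2]. We then evaluate it on a box.

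### 2.1. Definition of the stack $\mathfrak C_n$

A *$\mathcal C_K$-local system* is a locally constant sheaf of finite-dimensional $A_K$-modules. On $S_K$ these form the constant stack with fibre $\mathcal C_K$.

Let $N$ be the locally constant sheaf of right $A$-modules on $\mathbb C^*$ with stalk $eA$ at $1$ and monodromy $t$. For $L\subset K$, let $\pi:S_L=S_K\times(\mathbb C^*)^{K\setminus L}\to S_K$ be the projection. To a $\mathcal C_K$-local system $\mathcal E$ on an open subset of $S_K$ we attach the $\mathcal C_L$-local system
$$F_{LK}\mathcal E=\Big(\bigotimes_{p\in K\setminus L}N^{(p)}\Big)\otimes_{A_{K\setminus L}}\pi^{-1}\mathcal E .$$
This functor keeps the face $(E_J)_{J\subset L}$ of the hypercube and gives it the monodromy $1+v_pu_p$ around $z_p=0$, for $p\in K\setminus L$. It is the functor $F_{LK}$ of [D1]. Associativity of the tensor product identifies $F_{ML}F_{LK}$ with $F_{MK}$. At the base point this identification is the identity of $(E_J)_{J\subset M}$, as in [D1].

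By a *germ* at $z\in S_K$ of a morphism of sheaves on $S_L$, we mean a morphism defined on $O\cap S_L$ for some neighbourhood $O$ of $z$ in $\mathbb C^n$, up to shrinking $O$. Such germs form the sheaf $i_K^{-1}i_{L*}\mathcal Hom$.

**Definition 2.1** (Dupont). An object of $\mathfrak C_n(\Omega)$ consists of:

- for every $K$, a $\mathcal C_K$-local system $\mathcal E^K$ on $\Omega\cap S_K$;
- for every $L\subsetneq K$, a section $g_{LK}$ over $\Omega\cap S_K$ of the sheaf of germs of isomorphisms $F_{LK}\mathcal E^K\to\mathcal E^L$.

For $M\subsetneq L\subsetneq K$ one requires the equality of germs
$$g_{MK}=g_{ML}\circ F_{ML}(g_{LK}) \tag{2}$$
at all points of $S_L$ close enough to any given point of $\Omega\cap S_K$. A morphism is a family of morphisms $\mathcal E^K\to\mathcal E'^K$ whose germs commute with the $g_{LK}$. The restriction functors are the evident ones.

### 2.2. Sections over a box

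**Definition 2.2.** The prestack $\mathfrak B$ on boxes is given by $\mathfrak B(U)=\mathcal C_K$ for $U$ of type $K$. For a box $V\subset U$ of type $L$, the restriction functor is
$$\rho_{VU}E=\Big(\bigotimes_{p\in K\setminus L}N(V_p)\Big)\otimes_{A_{K\setminus L}}E .$$
For $W\subset V\subset U$, the isomorphism $\rho_{WV}\rho_{VU}\simeq\rho_{WU}$ comes from associativity and from the restrictions $N(V_p)\xrightarrow{\sim}N(W_p)$.

For $E\in\mathcal C_K$, let $\underline E$ be the constant sheaf on $U\cap S_K$. Let $\gamma_UE\in\mathfrak C_n(U)$ have components $(F_{LK}\underline E)|_{U\cap S_L}$, glued by the identifications $F_{ML}F_{LK}=F_{MK}$.

On $V\cap S_L$, the sheaf $F_{LK}\underline E$ is constant with value $\rho_{VU}E$. This identifies $(\gamma_UE)|_V$ with $\gamma_V(\rho_{VU}E)$. These identifications are transitive, since they only regroup tensor factors and restrict sections of $N$. So $\gamma:\mathfrak B\to\mathfrak C_n$ is a functor of prestacks on boxes.

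**Proposition 2.3.** *Each $\gamma_U$ is an equivalence.*

*Proof.* Let $U$ have type $K$, and let $G$ be a locally constant sheaf on $U\cap S_L$. By §1.3, $i_K^{-1}i_{L*}G$ is constant on $U\cap S_K$, with value $\Gamma(U\cap S_L,G)$. In particular, all the sheaves of germs in Definition 2.1 are locally constant.

Let $(\mathcal E,g)\in\mathfrak C_n(U)$. As $U\cap S_K$ is convex, $\mathcal E^K=\underline E$ for some $E$. By the preceding paragraph, $g_{LK}$ comes from a unique isomorphism $F_{LK}\underline E\to\mathcal E^L$ on all of $U\cap S_L$. The two sides of (2) are now sections of a locally constant sheaf on the connected set $U\cap S_L$. They agree near $S_K$, hence everywhere. This says that the $g_{LK}$, with $g_{KK}=1$, form an isomorphism $\gamma_UE\to(\mathcal E,g)$.

Let $(\varphi^L):\gamma_UE\to\gamma_UE'$ be a morphism. Then $\varphi^K$ is a morphism $E\to E'$. Moreover $\varphi^L$ equals $F_{LK}\varphi^K$ near $S_K$, hence on all of $U\cap S_L$. So $\gamma_U$ is fully faithful. ∎

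## 3. Category and stack of perverse sheaves on $\mathbb C^n$

In this section we construct a second functor $\beta:\mathfrak B\to\mathfrak P_{\mathbb C^n}$ and show that it too is an equivalence on every box.

### 3.1. The complex $P$

A sheaf $G$ on $\mathbb C$ which is locally constant on $\mathbb C^*$ is specified by its stalks $G_0$ and $G_1$ at $0$ and $1$, its monodromy $T\in\operatorname{Aut}(G_1)$, and a map from $G_0$ to the $T$-invariants of $G_1$.

**Definition 3.1.** Let $P=[P^0\to P^1]$ be the complex of sheaves of right $A$-modules, in degrees $0$ and $1$, given by the diagram
$$\begin{array}{lccc}
\text{at }0:& eA&\xrightarrow{\ \ u\ \ }&fA\\[2pt]
&\big\downarrow{\scriptstyle (1,u)}&&\big\Vert\\[2pt]
\text{at }1:& eA\oplus fA&\xrightarrow{\ \mathrm{pr}_2\ }&fA .
\end{array}$$
The monodromy is $T(x,y)=(tx-vy,\,y)$ on $P^0$, and it is trivial on $P^1$.

This is well defined: $T$ is invertible, it preserves $\mathrm{pr}_2$, and it fixes $(x,ux)$ because $tx=x+vux$ for $x\in eA$.

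On $\mathbb C^*$ the differential is split surjective on stalks, and its kernel is $N$. Hence the inclusion
$$\iota:N\hookrightarrow P|_{\mathbb C^*}$$
is, on each stalk, a homotopy equivalence of complexes of right $A$-modules.

**Lemma 3.2.** *Regard $\exp$ as a map $\mathbb C\to\mathbb C$. In the derived category,*
$$P\otimes_Ak_e\simeq k_{\mathbb C},\qquad P\otimes_Ak_f\simeq k_{\{0\}}[-1],\qquad P\otimes_AAe\simeq\exp_!k_{\mathbb C}.$$

*Proof.* The first formula is read off the diagram, since $fk_e=0$ and $t$ acts on $k_e$ as $1$. The second complex has stalk $[0\to k]$ at $0$, and it is acyclic elsewhere because $ek_f=0$.

The third complex is acyclic at $0$, because $u:eAe\to fAe$ is bijective. On $\mathbb C^*$ it is the local system with stalk $eAe=Re$ and monodromy $t$. This is $\exp_!k_{\mathbb C}$, the vector $t^me$ corresponding to the point $2\pi im$ of $\exp^{-1}(1)$. ∎

For a box $U$ of type $K$, put
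$$P_U=\bigotimes_{p\in K}P^{(p)}\Big|_U,\qquad \beta_U(E)=P_U\otimes_{A_K}E .$$
The complex $P_U$ lies in degrees $0,\dots,|K|$. Its terms are locally constant on the strata, and their stalks are finitely generated projective right $A_K$-modules. We therefore obtain a functor
$$\beta_U:D^+(A_K)\longrightarrow D_S^+(U).$$
It has the right adjoint $\alpha_U=\mathrm{RHom}_{k_U}(P_U,-)$. Indeed, if $I$ is a bounded below complex of injective sheaves, then $\mathrm{Hom}^\bullet(P_U,I)$ is a bounded below complex of injective $A_K$-modules, by flatness, and the tensor–Hom adjunction applies.

**Lemma 3.3.** *For boxes $V\subset U$ there is a natural quasi-isomorphism*
$$\iota_{VU}:\beta_V(\rho_{VU}E)\longrightarrow\beta_U(E)|_V .$$
*For $W\subset V\subset U$, we have $\iota_{WU}=\iota_{VU}|_W\circ\iota_{WV}$ under the identification $\rho_{WV}\rho_{VU}\simeq\rho_{WU}$.*

*Proof.* Let $U,V,W$ have types $K,L,M$. For $p\in K\setminus L$, the sheaf $N|_{V_p}$ is constant with value $N(V_p)$. So, on $V$,
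$$\beta_V(\rho_{VU}E)=\Big(\bigotimes_{p\in L}P^{(p)}\otimes\bigotimes_{p\in K\setminus L}N^{(p)}\Big)\otimes_{A_K}E .$$
Define $\iota_{VU}$ by applying $\iota$ in the factors $p\in K\setminus L$. On stalks it is induced by a tensor product of homotopy equivalences, so it is a quasi-isomorphism.

Both $\iota_{WU}$ and $\iota_{VU}|_W\circ\iota_{WV}$ apply $\iota$ in the factors $p\in K\setminus M$ and the identity in the others. No signs occur, since $N$ is in degree $0$. ∎

### 3.2. Representing the stalks

We need the classical contraction lemma (compare [KS, Proposition 3.7.5]), and we recall its proof.

**Lemma 3.4.** *Let $G\in D^+(k_{\mathbb R^d})$ have cohomology sheaves which are locally constant on each open ray issuing from $0$. Then $R\Gamma(\mathbb R^d,G)\to G_0$ is an isomorphism.*

*Proof.* By truncation we may assume that $G$ is a sheaf. The claim holds for the skyscraper quotient of $G$ at $0$, so we may also assume $G_0=0$.

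Define $h:\mathbb R^d\times[0,1]\to\mathbb R^d$ by $h(y,s)=sy$. On each segment $\{y\}\times[0,1]$, the sheaf $h^{-1}G$ is the extension by zero of a constant sheaf on $(0,1]$, so it has no cohomology. By proper base change, $R\Gamma(\mathbb R^d\times[0,1],h^{-1}G)=0$. Restriction to $s=1$ shows that $R\Gamma(\mathbb R^d,G)$ is a retract of this complex. ∎

Fix a box $U$ of type $K$. For $L\subset K$, consider the $A_K$-module
$$X_L=\bigotimes_{p\in L}k_e\otimes\bigotimes_{p\in K\setminus L}Ae .$$

**Proposition 3.5.** *Let $z\in U\cap S_L$. There is a class $\xi\in\mathcal H^0(\beta_UX_L)_z$ such that the following maps are bijective for all $E\in D^+(A_K)$ and $\mathcal F\in D_S^+(U)$:*
$$\begin{aligned}
&\text{(a)}\quad \operatorname{Hom}(X_L,E)\to\mathcal H^0(\beta_UE)_z, &&\varphi\mapsto\beta_U(\varphi)(\xi);\\
&\text{(b)}\quad \operatorname{Hom}(\beta_UX_L,\mathcal F)\to\mathcal H^0(\mathcal F)_z, &&\psi\mapsto\psi(\xi).
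\end{aligned}$$

*Proof.* For $p\in K\setminus L$, choose a logarithm $w_p$ of $z_p$, and identify the stalks of $P$ at $1$ and at $z_p$ along the path $s\mapsto\exp(sw_p)$. For the other indices put $w_p=z_p$. Then $\iota$ gives a homotopy equivalence $Q\to(P_U)_z$, where
$$Q=\bigotimes_{p\in L}\big[eA\xrightarrow{u}fA\big]\otimes\bigotimes_{p\in K\setminus L}eA .$$
Let $x\in X_L$ be the tensor product of the images of $e$. It lies in $(\prod_p e_p)X_L=Q^0\otimes_{A_K}X_L$. It is a cocycle, because $u_px=0$ for $p\in L$. Let $\xi$ be its class.

(a) By (1), the dual complex $\operatorname{Hom}_{A_K}(Q,A_K)$ is a finite projective resolution of $X_L$, with augmentation given by $x$. Hence
$$\operatorname{Hom}(X_L,E)\simeq H^0(Q\otimes_{A_K}E)\simeq\mathcal H^0(\beta_UE)_z .$$
This bijection is natural in $E$ and sends the identity of $X_L$ to $\xi$. It is therefore the stated map.

(b) Put $\widetilde U_p=\exp^{-1}(U_p)$ for $p\in K\setminus L$, and $\widetilde U_p=U_p$ otherwise. Let $q:\widetilde U=\prod_p\widetilde U_p\to U$ be $\exp$ on the former factors and the identity on the latter. By Lemma 3.2,
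$$\beta_UX_L\simeq\bigotimes_{p\in K\setminus L}(\exp_!k_{\mathbb C})^{(p)}\Big|_U\simeq q_!k_{\widetilde U},$$
and $\xi$ becomes the basis vector attached to the point $w\in q^{-1}(z)$. As $q$ is a local homeomorphism, $q_!$ is exact and left adjoint to $q^{-1}$. The stated map is thus the restriction
$$H^0(\widetilde U,q^{-1}\mathcal F)\longrightarrow\mathcal H^0(q^{-1}\mathcal F)_w .$$

Each $\widetilde U_p$ is either convex or the universal covering of $U_p\setminus\{0\}$. So there is a homeomorphism $\widetilde U_p\simeq\mathbb C$ sending $w_p$ to $0$. In these coordinates, the stratum containing $q(y)$ depends only on which of the $y_p$, $p\in L$, vanish. It does not change along an open ray, and Lemma 3.4 applies. ∎

### 3.3. The theorem of Galligo, Granger and Maisonobe

**Theorem 3.6.** *For every box $U$ of type $K$, the functor $\beta_U:D^+(A_K)\to D^+_S(U)$ is an equivalence. It restricts to an equivalence $\mathcal C_K\to\mathcal Perv_U$.*

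*Proof.* We have $A=Ae\oplus Af$. Applying (1) in one factor at a time shows that $A_K$ lies in the triangulated subcategory generated by the $X_L$, $L\subset K$. Consequently:

$(*)$ If $\bigoplus_m\operatorname{Hom}(X_L,E[m])$ is zero (respectively finite-dimensional) for every $L\subset K$, then so is $\bigoplus_mH^m(E)$.

*The derived equivalence.* The unit $E\to\alpha_U\beta_UE$ induces the map
$$\operatorname{Hom}(X_L,E)\longrightarrow\operatorname{Hom}(X_L,\alpha_U\beta_UE)=\operatorname{Hom}(\beta_UX_L,\beta_UE),\qquad\varphi\mapsto\beta_U(\varphi).$$
Its composite with the bijection (b) of Proposition 3.5 is the bijection (a), so it is bijective. The same holds for all shifts of $E$. By $(*)$, the cone of the unit is zero.

Let $c:\beta_U\alpha_U\mathcal F\to\mathcal F$ be the counit. Since the unit is invertible, so is $\alpha_U(c)$. By adjunction, $\operatorname{Hom}(\beta_UX_L,c[m])$ is bijective for all $L$ and $m$. By (b), $c$ is an isomorphism on all cohomology stalks. This proves the first assertion for every box.

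*Objects of $\mathcal C_K$ give perverse sheaves.* Let $E\in\mathcal C_K$, $\mathcal F=\beta_UE$ and $z\in U\cap S_L$. Let $V\subset U$ be any box of type $L$ containing $z$. By Lemma 3.3, $\mathcal F|_V\simeq\beta_VE'$ with $E'=\rho_{VU}E\in\mathcal C_L$. This complex has finite-dimensional stalks and lies in degrees $0,\dots,|L|$. This gives the condition on $i_L^{-1}\mathcal F$.

Put $Y=\bigotimes_{p\in L}k_f$. By Lemma 3.2, $\beta_VY\simeq k_{V\cap S_L}[-|L|]$. Since $\beta_V$ is fully faithful,
$$H^m_{V\cap S_L}(V,\mathcal F)=\operatorname{Hom}\big(k_{V\cap S_L},\beta_VE'[m]\big)\simeq\operatorname{Ext}_{A_L}^{\,m-|L|}(Y,E'),$$
which vanishes for $m<|L|$. The direct limit of these groups over $V$ is $\mathcal H^m(i_L^!\mathcal F)_z$. So $\mathcal F$ is perverse.

*Every perverse sheaf arises in this way.* Let $\mathcal F\simeq\beta_UE$ be perverse, with $E\in D^+(A_K)$. By (a) and $(*)$, the total cohomology of $E$ is finite-dimensional. The truncations of $E$ then give a finite filtration of $\mathcal F$ with successive cones $\beta_U(H^mE)[-m]$. Each $\beta_U(H^mE)$ is perverse, so it is the $m$-th perverse cohomology of $\mathcal F$. It therefore vanishes for $m\ne0$, and so does $H^mE$. Thus $E\in\mathcal C_K$. ∎

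For $U=\mathbb C^n$ we recover the description of $\mathcal Perv_{\mathbb C^n}$ given in [GGM].

### 3.4. Stackification

*Proof of Theorem 0.1.* By Lemma 3.3 and Theorem 3.6, the functors $\beta_U$ and the isomorphisms $\iota_{VU}$ form a functor of prestacks on boxes, which is an equivalence on each box. By Proposition 2.3, the same is true of $\gamma$. On boxes we thus have equivalences of prestacks
$$\mathfrak C_n\xleftarrow{\ \gamma\ }\mathfrak B\xrightarrow{\ \beta\ }\mathfrak P_{\mathbb C^n}.$$
By Lemma 1.2, the stacks $\mathfrak C_n$ and $\mathfrak P_{\mathbb C^n}$ are equivalent. ∎

## Bibliography

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Be] A. Beilinson, *How to glue perverse sheaves*, Lecture Notes in Math. 1289 (1987), 42–51.

[D1] D. Dupont, *Exemples de classification du champ des faisceaux pervers*, thesis, Université de Nice, 2008, arXiv:0903.4689.

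[D2] D. Dupont, *Stacks on stratified spaces*, arXiv:1003.4236.

[GGM] A. Galligo, M. Granger, Ph. Maisonobe, *$\mathcal D$-modules et faisceaux pervers dont le support singulier est un croisement normal*, Ann. Inst. Fourier 35 (1985), 1–48.

[Gu] S. Guminov, *Perverse sheaves on smooth toric varieties and stacks*, arXiv:2412.19787.

[KaS] M. Kapranov, V. Schechtman, *Perverse sheaves over real hyperplane arrangements*, arXiv:1403.5800.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[LS] V. Lunts, O. Schnürer, *Categories of constructible sheaves*, arXiv:2601.05477.

[Ly] V. Lyubashenko, *External tensor product of categories of perverse sheaves*, arXiv:math/9911207.

[MV] R. MacPherson, K. Vilonen, *Elementary construction of perverse sheaves*, Invent. Math. 84 (1986), 403–435.

[R] J. Rickard, *Morita theory for derived categories*, J. London Math. Soc. 39 (1989), 436–456.

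[T] D. Treumann, *Stacks similar to the stack of perverse sheaves*, arXiv:0801.3016.

## Summary

We give a short proof of Dupont's equivalence between the stack of perverse sheaves on $\mathbb C^n$, stratified by the normal crossing, and a stack of quiver representations. The equivalence is the tensor product with an external power of one explicit two-term complex, so its compatibility with restriction holds at the level of complexes. The theorem of Galligo, Granger and Maisonobe is obtained in the course of the proof.
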